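# CENTRALIZERS OF POWERS AND THE FINITELY PRESENTED SUBGROUPS OF BIAUTOMATIC GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that each biautomatic group determines a finite set of primes which governs the growth of the centralizers of the powers of its elements. It follows that no biautomatic group contains all of the torsion-free biautomatic groups of dimension two. We also determine which mapping tori of permutation automorphisms of countable free groups embed in biautomatic groups.

**1. Introduction.** Baumslag, Bridson, Miller and Short [1] showed that the finitely presented subgroups of a biautomatic group can be very unlike the ambient group. This raises the question of what does constrain such subgroups. Their word problems can be solved in quadratic time [4]. Gersten and Short [5] proved that elements of infinite order have positive translation number and that polycyclic subgroups are virtually abelian. Valiunas [13], extending work of Leary and Minasyan [9], proved that the commensurator of a finitely generated abelian subgroup $H$ has finite image in the abstract commensurator of $H$.

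Thus, up to finite index, an element $w$ which commensurates $H$ centralizes a subgroup of finite index in $H$. This subgroup may depend on $w$, even when $H$ is cyclic; see Wise [14] and Huang and Prytuła [8]. Our main result is an arithmetic restriction on the subgroups that occur. We write $|w|$ for word length in a fixed finite generating set.

**Theorem 1.** *Let $G$ be a biautomatic group. There is a positive integer $M$, depending only on $G$, with the following property. For each $a\in G$ there is a positive integer $e$ such that every $w\in G$ which commutes with some positive power of $a$ commutes with*
$$a^{\,eM^{|w|}}.$$

The earlier restrictions are the same for all biautomatic groups, so they cannot prevent one biautomatic group from embedding in another. Theorem 1 can, because the prime divisors of $M$ depend on $G$.

Recall that Higman [7] constructed a finitely presented group containing every finitely presented group. A biautomatic group containing every biautomatic group would contain $\mathbb Z^n$ for all $n$, and we do not know whether that alone is impossible. Nevertheless, Higman's theorem has no biautomatic analogue, and the failure occurs already in dimension two. For an odd prime $p$, put
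$$\Gamma_p=\langle\, a_c,\ b_x,\ z\ \ (c,x\in\mathbb Z/p)\ \mid\ a_cb_x=b_{c+x}a_{c+2x},\ \ a_cz=za_c\,\rangle .$$

**Theorem 2.** *The group $\Gamma_p$ acts freely and cocompactly on a product of two trees, and so is torsion-free, biautomatic and of cohomological dimension two. If $G$ is any biautomatic group, then there are only finitely many $p$ for which $G$ contains a copy of a subgroup of finite index in $\Gamma_p$.*

No assumption is made on the dimension or the torsion of $G$.

For one class of groups, the obstruction in Theorem 1 is the only one. A permutation $\sigma$ of a set $X$ extends to an automorphism of the free group $F(X)$, and we may form $F(X)\rtimes_\sigma\mathbb Z$.

**Theorem 3.** *Let $\sigma$ be a permutation of a countable set $X$. Then $F(X)\rtimes_\sigma\mathbb Z$ embeds in a biautomatic group if and only if only finitely many primes divide the lengths of the finite cycles of $\sigma$.*

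In particular, a countable group may fail to embed in a biautomatic group even though each of its finitely generated subgroups does so.

To prove Theorem 1 we first treat an element $\theta$ represented by a loop in the word acceptor. We arrange the periodic normal forms parallel to the axis of $\theta$ into a graph whose valence is bounded independently of $\theta$. The primes then enter as they do in the theory of totally disconnected groups, where a bound on valence restricts the local prime content (see [3]). We pass to arbitrary elements by means of rational abelian subgroups, following the approach of [5], [10], [9] and [13]. The examples combine Wise's use of anti-tori [14] with automata studied by Skipper and Steinberg [12].

**2. Some elementary facts about loops.** Fix a biautomatic group $G$ and a finite generating set $\mathcal A$ closed under inversion. We write $\bar u$ for the element represented by a word $u$, and $B_r$ for the ball of radius $r$ about $1$ in the word metric $d$.

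By [4, §2.5] there is a regular language $L\subseteq\mathcal A^*$ which maps bijectively onto $G$ and has the two-sided fellow traveller property. To state this property, call the unique path from $g$ to $h$ with label in $L$ the *$L$-path* from $g$ to $h$. Paths are traversed at unit speed and then remain at their endpoints. There is an integer $K$ such that two $L$-paths, whose initial points are at most $1$ apart and whose terminal points are at most $1$ apart, stay within $K$ of each other at all times.

By moving the endpoints one edge at a time, we obtain the following form of the property. If the initial points of the $L$-paths $\gamma,\gamma'$ are at most $r$ apart, and likewise their terminal points, then
$$d(\gamma(t),\gamma'(t))\le Kr\qquad\text{for all integers }t\geq 0. \tag{1}$$

Fix a deterministic automaton $\mathcal W$ accepting $L$, and delete every state which lies on no accepting path. Let $Q$ be the remaining set of states and put $n=|Q|$. For each $q\in Q$ there are words $u,u'$ of length less than $n$ such that $u$ leads from the start state to $q$, and $u'$ leads from $q$ to an accept state. We set
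$$R=2nK,\qquad N=n\,|B_R|,\qquad M=N!\,.$$
We shall prove Theorem 1 with this $M$. A change of generating set merely replaces $M$ by a power.

A *loop at $q$* is a non-empty word which leads from $q$ back to $q$.

**Lemma 4.** *Two loops at the same state which represent the same element are equal as words. Every loop represents an element of infinite order.*

*Proof.* Let $v,v'$ be loops at $q$, and choose $u,u'$ as above. The words $uvu'$, $uv'u'$ and $uv^iu'$, for $i\ge0$, all belong to $L$. Both assertions follow because distinct words of $L$ represent distinct elements. □

A subgroup $B\le G$ is *rational* if the language $L_B=\{v\in L:\bar v\in B\}$ is regular. We need two results of Gersten and Short [5]: rational subgroups are finitely generated, and the centralizer of a finite subset of $G$ is rational.

The next observation is a simple form of the description of automatic structures on abelian groups given by Neumann and Shapiro [10].

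**Lemma 5.** *Let $B$ be a rational abelian subgroup of $G$. Then some subgroup of finite index in $B$ is generated by finitely many elements, each conjugate in $G$ to an element represented by a loop.*

*Proof.* Take the product of $\mathcal W$ with a deterministic automaton for $L_B$, and delete the states which lie on no accepting path. The result $\mathcal W'$ accepts $L_B$, and each of its loops is a loop of $\mathcal W$. Suppose that it has $n'$ states.

For each state $r$ of $\mathcal W'$, choose a word $u_r$ leading from the start state to $r$ and a word $u_r'$ leading from $r$ to an accept state. For each loop $v$ at $r$ of length at most $n'$, put
$$\theta_{r,v}=\bar u_r\,\bar v\,\bar u_r^{-1}.$$
Both $u_rvu_r'$ and $u_ru_r'$ lie in $L_B$, so $\theta_{r,v}\in B$. Let $B'$ be the subgroup generated by these finitely many elements.

A word of $L_B$ of length at least $n'$ can be written as $yvy'$, where $y$ leads from the start state to some state $r$, and $v$ is a loop at $r$ of length at most $n'$. The words $yu_r'$ and $u_ru_r'$ lie in $L_B$, so $\bar y\,\bar u_r^{-1}\in B$. Since $B$ is abelian, it follows that $\bar y\,\bar v\,\bar y^{-1}=\theta_{r,v}$. Hence $yvy'$ and the shorter word $yy'\in L_B$ represent the same coset of $B'$.

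Every coset of $B'$ in $B$ is therefore represented by a word of length less than $n'$. □

**3. A graph of parallel lines.** In this section we prove the essential case of Theorem 1.

**Proposition 6.** *Let $v$ be a loop and put $\theta=\bar v$. If $w\in G$ commutes with a positive power of $\theta$, then $w$ commutes with $\theta^{M^{|w|}}$.*

Let $q_0$ be a state at which $v$ is a loop, and let $C$ be the group of elements which commute with some positive power of $\theta$. Before giving the proof we construct a graph on which $C$ acts.

Call a pair $(x,q)\in G\times Q$ *periodic* if there is a loop $y$ at $q$ such that
$$x\,\bar y\,x^{-1}=\theta^i\qquad\text{for some } i\ge1.$$
We say that $y$ is a *witness* for $(x,q)$. Let $P$ be the set of periodic pairs.

If $y$ and $y'$ are witnesses for the same pair, with exponents $i$ and $i'$, then $y^{i'}$ and $y'^{\,i}$ are equal words, by Lemma 4. Thus all witnesses have the same first letter and the same last letter, and they read the last letter from the same state.

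Define the *successor* of a periodic pair by
$$s(x,q)=(x\bar\beta,\;q\cdot\beta),$$
where $\beta$ is the first letter of a witness and $q\cdot\beta$ is the state reached by reading $\beta$ from $q$. The successor is periodic: moving the first letter of a witness to the end gives a witness for it. Stepping backwards along the last letter of a witness defines an inverse to $s$. So $s$ is a permutation of $P$. It has no finite orbit, since such an orbit would give a loop representing $1$.

We call the orbits of $s$ *lines*. The *trace* of a line is its projection to $G$. If $(x,q)$ has witness $y$ with exponent $i$, then the trace of its line is
$$\{\theta^{ij}x\bar y_0:\ j\in\mathbb Z,\ \ y_0\text{ a prefix of }y\}. \tag{2}$$

The group $C$ acts on $P$ by $g(x,q)=(gx,q)$. Indeed, if $g$ commutes with $\theta^m$ and $y$ is a witness for $(x,q)$, then $y^m$ is a witness for $(gx,q)$. This also shows that the action commutes with $s$.

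Let $Y$ be the graph whose vertices are the lines, two distinct lines being adjacent when the trace of each lies in the $R$-neighbourhood of the trace of the other. Then $C$ acts on $Y$ by automorphisms. Let $\lambda$ be the line containing $(1,q_0)$. Since
$$\theta(1,q_0)=s^{|v|}(1,q_0), \tag{3}$$
the element $\theta$ fixes $\lambda$.

**Lemma 7.** *Every vertex of $Y$ has at most $N$ neighbours.*

*Proof.* Fix a point $x$ in the trace of a line. Each adjacent line contains a pair $(x',q')$ with $d(x,x')\le R$. There are $n|B_R|=N$ such pairs in $G\times Q$, and distinct lines are disjoint. □

**Lemma 8.** *If $w\in C$, then $\lambda$ and $w\lambda$ are joined in $Y$ by a path of length at most $|w|$.*

*Proof.* Put $k=|w|$, and let $1=w_0,w_1,\ldots,w_k=w$ be the vertices of a geodesic. Choose words $u,u'$ of length less than $n$ which lead from the start state to $q_0$, and from $q_0$ to an accept state. Choose a positive integer $T$ such that $w$ commutes with $\theta^T$ and
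$$2T\ge \big(n\,|B_{kR}|\big)^{k+1}.$$

For $0\le i\le k$, let $\gamma_i$ be the $L$-path
$$\text{from}\quad\theta^{-T}w_i\bar u^{-1}\quad\text{to}\quad\theta^{T}w_i\bar u'.$$
The label of $\gamma_0$ is $uv^{2T}u'$. Since $w$ commutes with $\theta^T$, we have $\gamma_k=w\gamma_0$. The initial points of $\gamma_i$ and $\gamma_{i+1}$ are at most $2|u|+1<2n$ apart, and their terminal points are at most $2|u'|+1<2n$ apart. So (1) gives
$$d(\gamma_i(t),\gamma_{i+1}(t))\le R\qquad\text{for all }t. \tag{4}$$

For $0\le j\le 2T$, put $t_j=|u|+j|v|$ and $x_{ij}=\gamma_i(t_j)$. Let $q_{ij}$ be the state reached from the start state by reading the label of $\gamma_i$ up to time $t_j$. Then $x_{0j}=\theta^{j-T}$, and (4) shows that $\theta^{T-j}x_{ij}\in B_{kR}$. By the choice of $T$, there are indices $j<j'$ such that
$$\theta^{T-j}x_{ij}=\theta^{T-j'}x_{ij'}\quad\text{and}\quad q_{ij}=q_{ij'}\qquad\text{for all }0\le i\le k.$$

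Let $y_i$ be the word read along $\gamma_i$ between times $t_j$ and $t_{j'}$. It leads from $q_{ij}$ to itself, and
$$x_{ij}\,\bar y_i\,x_{ij}^{-1}=\theta^{j'-j}.$$
In particular $y_i$ is non-empty, so it is a witness for $(x_{ij},q_{ij})$. Let $\lambda_i$ be the line containing this pair.

By (2), the trace of $\lambda_i$ is the union of the translates of $\{\gamma_i(t):t_j\le t\le t_{j'}\}$ by the powers of $\theta^{j'-j}$. It follows from (4) that $\lambda_i$ and $\lambda_{i+1}$ are equal or adjacent. Finally, $\lambda_0$ contains $(\theta^{j-T},q_0)$ and $\lambda_k$ contains $(w\theta^{j-T},q_0)$. Hence $\lambda_0=\lambda$ and $\lambda_k=w\lambda$. □

*Proof of Proposition 6.* Suppose that $w$ commutes with $\theta^m$, where $m\geq1$, and put $E=M^{|w|}$.

By Lemma 7, if an automorphism of $Y$ fixes a vertex, then its $M$-th power fixes every neighbour of that vertex. We apply this repeatedly along the path given by Lemma 8, beginning with the fact that $\theta$ fixes $\lambda$. We find that $\theta^E$ fixes $w\lambda$.

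Thus $g=w^{-1}\theta^Ew$ preserves the line $\lambda$. Since $g$ commutes with $s$, it acts on $\lambda$ as $s^l$ for some integer $l$. Now $g^m=\theta^{Em}$, and by (3) this element acts on $\lambda$ as $s^{Em|v|}$. The line is infinite, so $l=E|v|$. Therefore
$$g(1,q_0)=s^{E|v|}(1,q_0)=(\theta^E,q_0),$$
which says that $w^{-1}\theta^Ew=\theta^E$. □

**4. Centralizers of arbitrary elements.** An element need not have a power conjugate to an element represented by a loop. We shall instead express a power as a product of commuting conjugates of such elements. These must be chosen so that a single list serves for every $w$.

*Proof of Theorem 1.* For $m\ge1$, let $Z_m$ be the centre of the centralizer $C_G(a^m)$. An element which centralizes $C_G(a^m)$ commutes with $a^m$, so
$$Z_m=C_G(C_G(a^m)).$$
The group $C_G(a^m)$ is rational, hence finitely generated. Thus $Z_m$ is the centralizer of a finite set. It is therefore rational, and is a finitely generated abelian group containing $a^m$. Moreover, $Z_{m'}\le Z_m$ whenever $m$ divides $m'$.

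Choose $m_0$ so that $B=Z_{m_0}$ has least possible torsion-free rank. Then $Z_{mm_0}$ has finite index in $B$ for every $m$. By Lemma 5, some subgroup of finite index in $B$ has generators
$$\theta_i=g_i\,\bar v_i\,g_i^{-1}\qquad(1\le i\le r),$$
where the $v_i$ are loops. Choose $e_0\ge1$ with $a^{e_0}\in\langle\theta_1,\ldots,\theta_r\rangle$, and an integer $c\geq 0$ with $2|g_i|\le c$ for all $i$. We claim that $e=e_0M^c$ has the required property.

Suppose that $w$ commutes with $a^m$. Then $w\in C_G(a^{mm_0})$, so $w$ centralizes $Z_{mm_0}$. Consequently $w$ commutes with a positive power of each $\theta_i$. Apply Proposition 6 to the loop $v_i$ and the element $g_i^{-1}wg_i$, whose length is at most $|w|+c$. We conclude that $w$ commutes with $\theta_i^{M^{|w|+c}}$ for each $i$. Since the $\theta_i$ commute with one another, $w$ commutes with
$$(a^{e_0})^{M^{|w|+c}}=a^{eM^{|w|}}.\qquad\square$$

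**5. Examples of Wise's type.** We now show that any finite set of primes can occur. Let $\pi$ be a non-empty finite set of primes. For each $p\in\pi$, choose a finite field $k_p$ of characteristic $p$ with more than two elements. Put $\Lambda=\prod_{p\in\pi}k_p$, and choose $\alpha\in\Lambda$ such that both $\alpha$ and $1-\alpha$ are units. Define
$$\Delta=\langle\, a_c,\ b_x\ \ (c,x\in\Lambda)\ \mid\ a_cb_x=b_{c+x}\,a_{c+(1-\alpha)x}\,\rangle .$$
These relations describe one of the bireversible automata of [12], converted into a square complex as in [6]. Let $A\le\Delta$ be generated by the $a_c$, and adjoin a stable letter which commutes with $A$:
$$\Gamma=\langle\,\Delta,\ z\ \mid\ a_cz=za_c\ \ (c\in\Lambda)\,\rangle .$$
When $\Lambda=\mathbb Z/p$ with $p$ odd, and $\alpha=-1$, this is the group $\Gamma_p$.

We use two standard results. A square complex whose vertex links are complete bipartite graphs has a product of two trees as its universal cover [14]. A group acting freely and cocompactly on a CAT(0) cube complex is biautomatic [11].

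**Lemma 9.** *The groups $\Delta$ and $\Gamma$ act freely and cocompactly on products of two trees. Distinct reduced words in the $b_x$ represent distinct cosets in $\Delta/A$, and $a_0$ has infinite order.*

*Proof.* Write a defining relation of $\Delta$ as $a_cb_x=b_ya_{c'}$, so that
$$y=c+x,\qquad c'=c+(1-\alpha)x=y-\alpha x.$$
The four types of corner of the corresponding squares are indexed by the pairs $(c,x)$, $(c',x)$, $(c',y)$ and $(c,y)$. Since $\alpha$ is a unit, each of these pairs runs exactly once through $\Lambda\times\Lambda$ as $(c,x)$ does. Hence the link of the single vertex of the presentation complex is the complete bipartite graph on the ends of the $a$-edges and the ends of the $b$-edges. In the complex for $\Gamma$, the commutator squares join each end of $z$ exactly once to each end of each $a$-edge, so the link is again complete bipartite.

Both universal covers are therefore products of trees. In the cover for $\Delta$, the $a$-edges lie in one factor and the $b$-edges in the other. So each element of $\Delta$ is uniquely a reduced word in the $b_x$ followed by a reduced word in the $a_c$. The remaining assertions follow. □

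**Lemma 10.** *Let $l$ be a positive integer whose prime divisors lie in $\pi$. Then $a_0$, acting on $\Delta/A$ by left multiplication, has infinitely many cycles of length $l$.*

*Proof.* Fix $m\ge l$. By Lemma 9 we may identify the coset $b_{x_0}\cdots b_{x_{m-1}}A$ with the element $x(t)=\sum x_it^i$ of $\Lambda[t]/(t^m)$. Pushing $a_0$ through this word gives
$$a_0\,b_{x_0}\cdots b_{x_{m-1}}=b_{y_0}\cdots b_{y_{m-1}}\,a_{c_m},$$
where $c_0=0$, $y_i=c_i+x_i$ and $c_{i+1}=y_i-\alpha x_i$. Thus $y_0=x_0$, and $y_i-y_{i-1}=x_i-\alpha x_{i-1}$ for $i\geq 1$. In other words, $a_0$ acts as multiplication by
$$f=\frac{1-\alpha t}{1-t}=1+(1-\alpha)t+\cdots .$$

Work first in $k_p[[t]]$, where $f-1$ vanishes to order exactly $1$. Write a positive integer $r$ as $p^jr'$ with $r'$ prime to $p$. Since $f^{p^j}-1=(f-1)^{p^j}$, the series $f^r-1$ vanishes to order exactly $p^j$.

Now write $l=\prod_{p\in\pi}p^{j_p}$, and let $x(t)$ be the element whose $k_p$-component is $t^{\,m-p^{j_p}}$ for each $p$. Then $f^rx=x$ in $\Lambda[t]/(t^m)$ if and only if every $p^{j_p}$ divides $r$. So the cycle through $x$ has length $l$. Different values of $m$ give different cycles. □

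We also need the following description of $\Gamma$. Let $\Delta$ act on the free group with basis $\Delta/A$ by permuting the basis. The resulting semidirect product is obtained from $\Delta$ by adjoining one generator which commutes with $A$. Thus
$$\Gamma\cong F(\Delta/A)\rtimes\Delta, \tag{5}$$
where the basis element $gA$ corresponds to $gzg^{-1}$.

*Proof of Theorem 2.* The first assertion follows from Lemma 9 and [11]. For the second, suppose that a subgroup $H$ of finite index in $\Gamma_p$ embeds in $G$, and identify $H$ with its image. Choose $r\ge1$ such that the $r$-th power of every element of $\Gamma_p$ lies in $H$. Let $e$ be the integer which Theorem 1 assigns to $a=a_0^r$.

Given $j\ge1$, use Lemma 10 and (5) to choose a basis element $\zeta$ of $F(\Delta/A)$ whose cycle under conjugation by $a_0$ has length $p^j$. Put $w=\zeta^r\in H$. Distinct basis elements have distinct $r$-th powers, so $a_0^i$ commutes with $w$ precisely when $p^j$ divides $i$. By Theorem 1,
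$$p^j\ \text{ divides }\ r\,e\,M^{|w|}.$$
Here $r$ and $e$ do not depend on $j$. Taking $j$ large, we see that $p$ divides $M$. □

*Proof of Theorem 3.* Suppose that $F(X)\rtimes_\sigma\langle a\rangle$ is a subgroup of a biautomatic group $G$, and let $M$ and $e$ be as in Theorem 1. If $w\in X$ lies on a cycle of finite length $l$, then $w$ commutes with $a^i$ precisely when $l$ divides $i$. Hence $l$ divides $eM^{|w|}$, and every prime divisor of $l$ divides $eM$.

Conversely, let $\pi$ be a non-empty finite set containing the primes which divide the finite cycle lengths, and form $\Delta$ and $\Gamma$ as above. The group $\Gamma*\mathbb Z$ is biautomatic, being the fundamental group of a compact non-positively curved square complex. As in (5),
$$\Gamma*\mathbb Z\cong F\big((\Delta/A)\sqcup\Delta\big)\rtimes\Delta .$$
On $\Delta/A$ the element $a_0$ has infinitely many cycles of each required finite length, by Lemma 10. On $\Delta$ it has infinitely many infinite cycles. So there is an injection $X\to(\Delta/A)\sqcup\Delta$ which carries the action of $\sigma$ to that of $a_0$. Its image, together with $a_0$, generates a copy of $F(X)\rtimes_\sigma\mathbb Z$. □

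**Example 1.** The three-generator group
$$H=\langle\, a,b,z\ \mid\ [a^l,\ b^lzb^{-l}]=1\ \ (l\ge1)\,\rangle$$
is not a subgroup of any biautomatic group. To see this, let $\sigma$ have one cycle for each integer $l$, of length $l$ if $l\ge1$ and infinite otherwise. Choose a point $z_l$ on the $l$-th cycle. Then
$$F(X)\rtimes_\sigma\langle a\rangle=\langle\, a,\ z_l\ \ (l\in\mathbb Z)\ \mid\ [a^l,z_l]=1\ \ (l\ge1)\,\rangle .$$
The $z_l$ freely generate a free subgroup, and $H$ is the HNN extension whose stable letter $b$ conjugates $z_l$ to $z_{l+1}$. So $H$ contains a group which is excluded by Theorem 3. □

**6. Closing remarks.** Theorem 1 extends at once to a finitely generated abelian subgroup $H\le G$, by applying it to each generator. There is an integer $e$ such that any $w$ which centralizes a subgroup of finite index in $H$ centralizes every $eM^{|w|}$-th power in $H$. The word problem in $G$ therefore lets us recognize these elements $w$. By the theorem of Valiunas quoted in the introduction, they form a subgroup of finite index in the commensurator of $H$. Hence, for each fixed $H$, the commensurator has solvable membership problem in $G$.

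Our results fall short of a characterization of the finitely presented subgroups of automatic groups. In particular, the proof of Lemma 8 moves both endpoints of an $L$-path, so it requires biautomaticity. We do not know whether an automatic group can contain every $\Gamma_p$, or the group of Example 1.
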